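\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{Spatial Mixing of Coloring Random Graphs via Soft Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yin's theorem that proper $q$-colorings of $G(n,d/n)$ have strong spatial mixing with respect to a fixed vertex, with high probability. The original proof needs $q\ge\alpha d+\beta$ with $\alpha>2$ and $\beta\ge23$, and ours needs $q\ge2d+6$. We pass to the antiferromagnetic Potts model, in which every boundary condition is feasible, and change the boundary one edge at a time. The resulting bound does not depend on the temperature, so it holds for proper colorings as well. No blocks, cutsets, error functions or diameter estimates are needed.
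\end{abstract}

\section{Introduction}

A proper $q$-coloring gives each vertex of a graph a color from $[q]=\{1,\ldots,q\}$, with different colors at the two ends of every edge. The uniform distribution on these colorings is the Gibbs measure of the antiferromagnetic Potts model at zero temperature.

The measure has \emph{strong spatial mixing}~\cite{Weitz06} if changing the prescribed colors of distant vertices has an exponentially small effect on the color of a vertex $v$, even when other vertices close to $v$ have prescribed colors too. For triangle-free graphs of bounded degree, this is known once $q$ exceeds roughly $1.763$ times the maximum degree~\cite{GMP05,GKM15}.

In the random graph $G(n,d/n)$ the degrees are unbounded, and the property fails if it is required at all vertices at once. The graph typically contains long paths of high-degree vertices, and coloring their other neighbors suitably leaves only two colors for the path. Yin~\cite{Yin14} showed that the property does hold at a vertex chosen in advance. We reprove this under a weaker assumption.

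\begin{assumption}\label{assumption}
The parameters and the graph are as follows:
\begin{itemize}
\item $d>0$ is a constant, and $q$ is an integer with $q\ge2d+6$;
\item a vertex $v$ of an $n$-element set $V$ is chosen first, and then $G=(V,E)$ is drawn from $G(n,d/n)$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm-main}
Under Assumption~\ref{assumption}, there is a constant $C>0$ depending only on $d$ such that, for any $t(n)\to\infty$, the following holds with high probability. The graph $G$ is $q$-colorable, and a uniformly random proper $q$-coloring $c$ of $G$ satisfies
\[
\bigl|\Pr[c(v)=x\mid\sigma]-\Pr[c(v)=x\mid\tau]\bigr|\le\exp\bigl(-C\cdot\dist(v,\Delta)\bigr)
\]
for all $x\in[q]$, all $\Lambda\subseteq V$, and all feasible $\sigma,\tau\in[q]^\Lambda$ whose set of disagreements $\Delta$ has $\dist(v,\Delta)\ge t(n)$.
\end{theorem}

The main theorem of~\cite{Yin14} is the case in which $d>1$, $q\ge\alpha d+\beta$ with $\alpha>2$ and $\beta\ge23$, and $\Lambda$ is the vertex boundary of a region containing $v$.

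The obstacle in this problem is feasibility. Recursive proofs of spatial mixing recolor a vertex one incident edge at a time, and near high-degree vertices the intermediate instances may have no proper coloring. The proof in~\cite{Yin14} therefore groups high-degree vertices into permissive blocks, and tracks a logarithmic error function from block to block. That function can be infinite, so a separate probabilistic argument has to find a permissive cutset at which to stop the recursion. The proof also uses a bound on the diameter of $G(n,d/n)$.

We remove the obstacle by allowing monochromatic edges, at the price of a factor $\lambda>0$ each. Every intermediate instance is now well defined, and we can work directly with total variation distance, which never exceeds $1$. A disagreement passing through a vertex $u$ is damped by the factor $1/\max\{1,q-\deg(u)\}$, whatever the degree of $u$ and whatever $\lambda$. Letting $\lambda\to0$ bounds the influence on $v$ by a weighted count of self-avoiding walks, and a first-moment estimate finishes the proof.

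\paragraph{Related work}
Our recursion on edge boundaries is the recursive coupling of Goldberg, Martin and Paterson~\cite{GMP05}, which was applied to the antiferromagnetic Potts model on $\mathbb{Z}^2$ in~\cite{GJMP06}. The point added here is that its positive-temperature version can replace the block analysis when degrees are unbounded. Bounding influence by paths of disagreement goes back to~\cite{BM94}, and paths with degree-dependent weights were used for colorings of $G(n,d/n)$ in~\cite{DFFV06,Eft12}. From~\cite{Yin14} we keep the first-moment computation over self-avoiding walks, including the treatment of chords in Lemma~\ref{lem-walks} and the idea of comparing the weight with a polynomial in Lemma~\ref{lem-expectation}. That paper also proves a multiplicative estimate as an intermediate step, which we neither need nor prove.

Later correlation decay arguments for this model retain permissive blocks: Yin and Zhang~\cite{YZ15} use them for $q>3d+4$, and Li and Yang~\cite{LY26a} use them to obtain an FPTAS for $q\ge(2+\eta)d$ and large $d$. The latter paper also treats positive interactions without blocks, through the Birkhoff contraction coefficient, but that coefficient tends to $1$ as $\lambda\to0$. Coupling independence and rapid mixing for $q\ge(1+\eta)d$ and large $d$ are proved in~\cite{LY26b}. None of these results is used below.

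\section{Preliminaries}

\paragraph{Graphs and self-avoiding walks.}
Let $G=(V,E)$ be a finite simple graph. Degrees $\deg(u)$ and distances always refer to $G$ itself. The distance to an empty or unreachable set is $\infty$. The \emph{edge boundary} $\delta U$ of $U\subseteq V$ is the set of edges with exactly one end in $U$. We write such an edge as $su$, with $s\notin U$ and $u\in U$. A \emph{self-avoiding walk} of length $k\ge1$ is a sequence $(u_0,\ldots,u_k)$ of distinct vertices in which consecutive vertices are adjacent.

\paragraph{Gibbs measure.}
A coloring $\sigma\in[q]^\Lambda$ of a set $\Lambda\subseteq V$ is \emph{feasible} if it extends to a proper $q$-coloring of $G$. In that case $\mu_v^\sigma$ denotes the distribution of the color of $v$ in a uniformly random proper extension. The total variation norm $\TV{\cdot}$ is half the $\ell_1$ norm.

\paragraph{Potts model with edge boundary.}
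Fix $0<\lambda<1$. A \emph{boundary condition} for $U\subseteq V$ is an arbitrary map $b:\delta U\to[q]$. A \emph{conflict} of a coloring $c\in[q]^U$ is either an edge inside $U$ whose ends have the same color, or an edge $su\in\delta U$ with $c(u)=b(su)$. Define
\[
\nu_U^b(c)=\frac{\lambda^{\#\{\text{conflicts of }c\}}}{Z_U^b},
\]
where $Z_U^b>0$ is the normalizing constant, and let $\nu_{U,u}^b$ be the marginal at $u\in U$. Two facts follow directly from the definition.
\begin{itemize}
\item \emph{Conditioning.} Given $c(u)=z$, the coloring of $U\setminus\{u\}$ has distribution $\nu_{U\setminus\{u\}}^{b_z}$. Here $b_z$ equals $z$ on the edges from $u$ to $U\setminus\{u\}$, and agrees with $b$ on the other edges of $\delta(U\setminus\{u\})$.
\item \emph{Zero temperature.} Let $\sigma\in[q]^\Lambda$ be feasible, $U=V\setminus\Lambda$, and $b^\sigma(su)=\sigma(s)$. The colorings of $U$ without conflicts are exactly the proper extensions of $\sigma$, and there is at least one. Hence $\nu_{U,v}^{b^\sigma}\to\mu_v^\sigma$ as $\lambda\to0$, for every $v\in U$.
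\end{itemize}

\paragraph{Random graph model.}
In $G(n,d/n)$, each pair of vertices is joined independently with probability $d/n$. \emph{With high probability} means with probability tending to $1$ as $n\to\infty$. Constants in $O(\cdot)$ depend only on $d$.

\section{Correlation decay along self-avoiding walks}

In this section $G$ is any finite graph, $v$ is any vertex, and $q$ is any positive integer.

\begin{definition}
The \emph{weights} of a vertex $u$ and of a self-avoiding walk $P=(u_0,\ldots,u_k)$ are
\[
w(u)=\frac{1}{\max\{1,\,q-\deg(u)\}},\qquad w(P)=\prod_{i=1}^{k-1}w(u_i).
\]
Let $W_k(u)$ be the total weight of the self-avoiding walks of length $k$ that end at $u$.
\end{definition}

\begin{theorem}\label{thm-walks}
Let $\sigma,\tau\in[q]^\Lambda$ be feasible colorings that differ exactly on $\Delta$, and suppose that $r=\dist(v,\Delta)\ge1$. For every integer $L\ge1$,
\begin{equation}\label{eq-walks}
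\TV{\mu_v^\sigma-\mu_v^\tau}\le\sum_{r\le k<L}W_k(v)+\sum_{u\in V}W_L(u).
\end{equation}
\end{theorem}

We prove this in the Potts model. For $U\ni v$ and $e\in\delta U$, define the \emph{influence}
\[
I(U,e)=\max\left\{\TV{\nu_{U,v}^b-\nu_{U,v}^{b'}} : b\text{ and }b'\text{ agree outside }e\right\}\le1.
\]
Any boundary condition can be turned into any other by changing one edge at a time. By the triangle inequality, all $b,b'\in[q]^{\delta U}$ therefore satisfy
\begin{equation}\label{eq-triangle}
\TV{\nu_{U,v}^b-\nu_{U,v}^{b'}}\le\sum_{e:\,b(e)\ne b'(e)}I(U,e).
\end{equation}
This is the step that needs $\lambda>0$. The theorem follows by iterating the next lemma.

\begin{lemma}\label{lem-recursion}
If $v\in U$, $su\in\delta U$ and $u\ne v$, then
\[
I(U,su)\le w(u)\sum_{u'\in U:\,uu'\in E}I(U\setminus\{u\},uu').
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-walks} from Lemma~\ref{lem-recursion}]
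If $v\in\Lambda$, then $\sigma(v)=\tau(v)$ and there is nothing to prove. Otherwise let $U=V\setminus\Lambda$. Consider the self-avoiding walks $P=(u_0,\ldots,u_k)$ with $u_0\in\Delta$, $u_1,\ldots,u_k\in U$ and $v\notin\{u_1,\ldots,u_{k-1}\}$. For each of them put
\[
J(P)=w(P)\cdot I\bigl(U\setminus\{u_1,\ldots,u_{k-1}\},\,u_{k-1}u_k\bigr)\le w(P).
\]
By~\eqref{eq-triangle}, the distance $\TV{\nu_{U,v}^{b^\sigma}-\nu_{U,v}^{b^\tau}}$ is at most the sum of $J(P)$ over such walks of length $1$. If $P$ does not end at $v$, then Lemma~\ref{lem-recursion} bounds $J(P)$ by the sum of $J(P')$ over the self-avoiding extensions $P'$ of $P$ by one vertex of $U$.

Make this substitution repeatedly, until every walk in the sum ends at $v$ or has length $L$. No walk appears twice, and a walk from $\Delta$ to $v$ has length at least $r$. Since $J(P)\le w(P)$, the sum is at most the right side of~\eqref{eq-walks}. That bound does not involve $\lambda$, so we may let $\lambda\to0$.
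\end{proof}

\subsection{The edge-wise correlation decay}

\begin{proof}[Proof of Lemma~\ref{lem-recursion}]
Let $b,b'$ agree outside $su$, and name them so that $Z_U^b\le Z_U^{b'}$. Write $x=b(su)$, and let $p=\nu_{U,u}^b$ and $p'=\nu_{U,u}^{b'}$ be the two marginals at $u$.

A coloring with $c(u)\ne x$ has no more conflicts under $b$ than under $b'$. Together with $Z_U^b\le Z_U^{b'}$, this gives
\begin{equation}\label{eq-monotone}
p(z)\ge p'(z)\qquad\text{for all }z\ne x.
\end{equation}
Next, condition on the colors of $U\setminus\{u\}$. The probability of a color at $u$ is proportional to $\lambda^j\le1$, where $j$ is the number of conflicts it creates at $u$. At least $q-\deg(u)$ colors have $j=0$, so no color has conditional probability above $w(u)$. Thus $p'(x)\le w(u)$, and
\begin{equation}\label{eq-mass}
\sum_{z\ne x}\bigl(p(z)-p'(z)\bigr)=p'(x)-p(x)\le w(u).
\end{equation}

Now condition instead on $c(u)=z$. The edge $su$ is not in $\delta(U\setminus\{u\})$, so $b_z=b'_z$. Hence $v$ has the same conditional distribution $\phi_z=\nu_{U\setminus\{u\},v}^{b_z}$ under both boundary conditions, and
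\[
\nu_{U,v}^b-\nu_{U,v}^{b'}=\sum_{z}\bigl(p(z)-p'(z)\bigr)\phi_z=\sum_{z\ne x}\bigl(p(z)-p'(z)\bigr)(\phi_z-\phi_x).
\]
By~\eqref{eq-monotone} and~\eqref{eq-mass}, the norm of this vector is at most $w(u)\max_z\TV{\phi_z-\phi_x}$. Finally, $b_z$ and $b_x$ differ only on the edges $uu'$ with $u'\in U$, so~\eqref{eq-triangle} bounds $\TV{\phi_z-\phi_x}$ by the sum in the lemma.
\end{proof}

\section{Strong spatial mixing on random graphs}

From now on Assumption~\ref{assumption} is in force and $n$ is large. To apply Theorem~\ref{thm-walks} we need the expected weight of a walk, and we begin with a single vertex. Define
\[
f(x)=\frac{1}{\max\{1,\,2d+4-x\}},\qquad\theta=1-\frac{16}{(d+4)^2}\in(0,1).
\]
The function $f$ is nondecreasing, and it satisfies $f(x)\le1$ and $f(x+1)\le2f(x)$.

\begin{lemma}\label{lem-expectation}
If $X$ has the binomial distribution $B(n,d/n)$, then $\E{f(X)}\le\theta/d$.
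\end{lemma}

\begin{proof}
Put $a=d+4$ and $\xi=(X-d)/a$, so that $\xi\ge-1$. Since $2d+4-X=a(1-\xi)$, we have $(1-\xi)f(X)\le1/a$. Multiplying by $(1+\xi)(1+\xi^2)\ge0$ and using $f\le1$ gives
\[
f(X)\le\frac{1+\xi+\xi^2+\xi^3}{a}+\xi^4.
\]
The variable $X-d$ is a sum of $n$ independent centered terms, each of absolute value at most $1$ and variance at most $d/n$. Its second, third and fourth moments are therefore at most $d$, $d$ and $3d^2+d$. Hence
\[
\E{f(X)}\le\frac1a+\frac{d}{a^3}+\frac{3d^2+2d}{a^4}\le\frac1a+\frac{4}{a^2}=\frac{a^2-16}{(a-4)a^2}=\frac{\theta}{d}.\qedhere
\]
\end{proof}

Define $\gamma>0$ by $\theta=\e^{-2\gamma}$, and let $\eta=\min\{1,\gamma/(2d)\}$.

\begin{lemma}\label{lem-walks}
For every $u\in V$ and $1\le k\le\eta n$, we have $\E{W_k(u)}\le(d/\theta)\,\e^{-\gamma k}$.
\end{lemma}

\begin{proof}
There are at most $n^k$ sequences $P=(u_0,\ldots,u_k)$ of distinct vertices with $u_k=u$, and each is a walk in $G$ with probability $(d/n)^k$. Condition on this event for one $P$, and let $S=\{u_1,\ldots,u_{k-1}\}$.

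For $u_i\in S$ write $\deg(u_i)=2+X_i+Y_i$, where $X_i$ and $Y_i$ count the edges not on $P$ that join $u_i$ to $V\setminus S$ and to $S$, respectively. Then $\sum_iY_i=2Y$, where $Y$ is the number of \emph{chords}, that is, edges inside $S$ and not on $P$. Since $q-2\ge2d+4$,
\[
w(P)\le\prod_{i=1}^{k-1}f(X_i+Y_i)\le4^Y\prod_{i=1}^{k-1}f(X_i).
\]
The variables $X_1,\ldots,X_{k-1},Y$ depend on disjoint sets of vertex pairs, so they are independent. Each $X_i$ is stochastically dominated by $B(n,d/n)$, so $\E{f(X_i)}\le\theta/d$ by Lemma~\ref{lem-expectation}. The variable $Y$ is binomial with at most $k^2/2$ trials, so
\[
\E{4^Y}\le\left(1+\frac{3d}{n}\right)^{k^2/2}\le\exp\left(\frac{3dk^2}{2n}\right)\le\e^{\gamma k}.
\]
Altogether, $\E{W_k(u)}\le d^k\,\e^{\gamma k}\,(\theta/d)^{k-1}=(d/\theta)\,\e^{-\gamma k}$.
\end{proof}

Colorability in this range is well known. We include the standard argument for completeness.

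\begin{lemma}\label{lem-colorable}
The graph $G$ is $q$-colorable with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
A minimal subgraph that is not $q$-colorable has minimum degree at least $q$. So if $G$ is not $q$-colorable, some set of $m\ge1$ vertices spans at least $qm/2\ge(d+3)m$ edges.

Let $N$ be the number of edges spanned by a fixed set of $m=\rho n$ vertices, and put $y=1+1/\rho$. Then $\E{y^N}\le\exp\bigl(\frac{m^2}{2}\cdot\frac{d}{n}\cdot\frac1\rho\bigr)=\e^{dm/2}$. We have $y\ge2>\e^{1/2}$ and $y^3=y^2\cdot y\ge4/\rho^2$, so Markov's inequality gives
\[
\Pr[N\ge(d+3)m]\le\bigl(\e^{d/2}y^{-d-3}\bigr)^m\le(\rho^2/4)^m.
\]
There are at most $(\e/\rho)^m$ such sets. The failure probability is thus at most
\[
\sum_{m=1}^n\left(\frac{\e m}{4n}\right)^m\le\frac1n\sum_{m\ge1}m\left(\frac{\e}{4}\right)^m=O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
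Let $L=\lfloor\eta n\rfloor$ and $C=\gamma\eta/3$. For $1\le r\le n$, let $T_r$ be the right side of~\eqref{eq-walks}. This random variable is determined by $G$, and does not involve $\Lambda$, $\sigma$ or $\tau$. By Lemma~\ref{lem-walks},
\[
\E{T_r}=O\bigl(\e^{-\gamma r}+n\,\e^{-3Cn}\bigr)=O\bigl(\e^{-2Cr}\bigr),
\]
where we used $\gamma\ge2C$ and $r\le n$. Markov's inequality gives $\Pr[T_r>\e^{-Cr}]=O(\e^{-Cr})$. We sum this over $r\ge t(n)$ and use Lemma~\ref{lem-colorable}. With probability $1-O(\e^{-Ct(n)}+1/n)$, the graph is $q$-colorable and $T_r\le\e^{-Cr}$ for all integers $t(n)\le r\le n$.

Suppose this event occurs, and take any $\Lambda,\sigma,\tau$ as in the theorem, with $r=\dist(v,\Delta)$. If $r$ is finite, then $r\le n$, and Theorem~\ref{thm-walks} gives
\[
|\mu_v^\sigma(x)-\mu_v^\tau(x)|\le\TV{\mu_v^\sigma-\mu_v^\tau}\le T_r\le\e^{-Cr}\qquad\text{for all }x\in[q].
\]
If $r=\infty$, then $\sigma$ and $\tau$ agree on the connected component of $v$. Different components are colored independently, so $\mu_v^\sigma=\mu_v^\tau$.
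\end{proof}

\end{document}
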